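# A short proof of the Liu–Austern Edgeworth expansion and Wasserstein-$p$ bound for $\alpha$-mixing random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Austern proved an Edgeworth expansion of arbitrary order and a Wasserstein-$p$ central limit bound for $\alpha$-mixing random fields. Their proof uses a calculus of decorated trees, followed by a comparison with a cumulant-matched independent sum. We replace the first step by one induction over dyadic scales, and the second by one test function. The resulting theorem is slightly stronger than theirs. The method also gives their refined bound for integer $p$.

## 1. Introduction

### The theorem

Let $T\subset\mathbb Z^d$ have $N<\infty$ elements, and let $(X_i)_{i\in T}$ be centred real random variables. For $U\subset T$, put $S_U=\sum_{i\in U}X_i$ and let $\mathcal F_U$ be the $\sigma$-field generated by $(X_i)_{i\in U}$. Write
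$$S=S_T,\qquad \sigma^2=\operatorname{Var}S,\qquad W=S/\sigma,$$
and let $\kappa_j$ be the $j$-th cumulant of $W$.

Fix $p>0$ and $r\in[p+2,\infty]$. We assume throughout that
$$\max_i\|X_i\|_r\le 1,\qquad \sigma^2\ge N/K. \tag{1}$$
Unless stated otherwise, constants implied by $\lesssim$ depend only on $p,d,K$.

The mixing coefficient $\alpha_\ell$ is the supremum of $|\mathbb P(E\cap F)-\mathbb P(E)\mathbb P(F)|$ over $E\in\mathcal F_A$ and $F\in\mathcal F_U$, where $|A|\le\lceil p\rceil+1$ and $\operatorname{dist}(A,U)\ge\ell$ in the maximum norm. It is nonincreasing in $\ell$. In powers of $\alpha_\ell$ we use the convention $0^0=0$. For $0\le s\le p$, set
$$\varepsilon_s=N^{-s/2}\Big(1+\sum_{1\le \ell\le N^{1/d}}\ell^{d(s+1)-1}\alpha_\ell^{1-(s+2)/r}\Big).$$

For $s>0$ and $l=\lceil s\rceil-1$, let $\mathcal H^s$ be the space of $l$ times continuously differentiable functions $f:\mathbb R\to\mathbb R$ with
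$$|f|_s:=\sup_{x\ne y}\frac{|f^{(l)}(x)-f^{(l)}(y)|}{|x-y|^{s-l}}<\infty .$$

Let $Z\sim N(0,1)$ and $\mathcal Nh=\mathbb Eh(Z)$. Stein's equation $f'(x)-xf(x)=h(x)-\mathcal Nh$ has the solution
$$\Theta h(x)=e^{x^2/2}\int_{-\infty}^x(h(y)-\mathcal Nh)e^{-y^2/2}\,dy .$$
The Edgeworth expansion of order $s$ is
$$\mathcal E_sh=\mathcal Nh+\sum_{k\ge1}\ \sum_{\substack{j_1,\dots,j_k\ge1\\ j_1+\dots+j_k<s}}\mathcal N[G_{j_k}\cdots G_{j_1}h],\qquad G_jh=-\frac{\kappa_{j+2}}{(j+1)!}(\Theta h)^{(j+1)} .$$
Finally, $\mathcal W_p(W,Z)$ is the infimum of $\|W-Z\|_p$ over all couplings.

**Theorem 1.** *Assume (1) and $\varepsilon_0\le K$. Put $\delta=\varepsilon_p^{1/p}$.*

*(a) We have $|\kappa_{j+2}|\lesssim\delta^j$ for integers $1\le j<p$, and*
$$|\mathbb Eh(W)-\mathcal E_ph|\lesssim\delta^p|h|_p\qquad(h\in\mathcal H^p).$$

*(b) If $p\ge1$, then $\mathcal W_p(W,Z)\lesssim\delta$.*

### Previous results

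For independent summands, the expansion is due to Barbour [1]. The optimal $\mathcal W_p$ rate is due to Rio [13] for $p\le2$, and to Bobkov [3] and Bonis [4] for larger $p$. Local dependence was treated in [12, 7, 10]. For mixing variables, the case $p=1$ was studied in [16, 2], and Rotar [14] obtained expansions with neighbourhood-based coefficients in place of cumulants.

The best known result in the present setting is the main theorem of Liu and Austern [11, Theorem 2.3]. They consider sequences of fields with $r>p+2$, bounded $L^r$ norms, $\liminf\sigma^2/N>0$, and bounded sums $\sum_{\ell\le N^{1/d}}\ell^{d-1}\alpha_\ell^{1-(p+2)/r}$. They prove (a) with $\delta^p$ replaced by $N^{-p/2}+M$, where
$$M=N^{-p/2}\sum_{\ell\le N^{1/d}}\ell^{d(p+1)-\omega}\alpha_\ell^{1-(p+2)/r},\qquad\omega=p+1-\lceil p\rceil\in(0,1].$$
They prove (b), with the same replacement, when $M\to0$.

After multiplying the field by a constant, their hypotheses imply ours for all large members of the sequence. Also $\varepsilon_p\le N^{-p/2}+M$. So Theorem 1 contains their theorem in full.

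I know of no other proof of that theorem. Related recent work concerns $p=2$ for sequences [5, 9] or other dependence structures [8, 17]. The proof in [9] also uses an explicit term-by-term expansion and moment matching.

### What is new

The main contribution is the proof, which has two new ingredients.

- **Lemma 2** replaces the tree ("genogram") calculus and its remainder estimates, which occupy Appendices E–H of [11].
- **Lemma 5** replaces four results used in [11] to pass from (a) to (b): the cumulant-matching construction of [10], Barbour's expansion for independent sums, Bobkov's theorem, and Rio's Wasserstein–Zolotarev inequality.

The statement also improves slightly. The weight $\ell^{d(p+1)-\omega}$ becomes $\ell^{d(p+1)-1}$, which is smaller for noninteger $p$. The summability hypothesis is weaker, and $M\to0$ is not needed. The endpoint $r=p+2$ is allowed, so the finite-range results [11, Corollaries 2.4 and 2.8] are special cases.

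Several ideas are borrowed. Telescoping over growing neighbourhoods is standard in Stein's method; see [16, 2, 11]. Identifying unspecified coefficients by testing on polynomials comes from [10, 11]. Section 3 is Barbour's iteration [1]. Building a test function from the quantile coupling follows the idea behind Rio's inequality [13].

Sections 2–4 prove Theorem 1. Section 5 recovers the refinement [11, Theorem 2.6].

### Tools

We quote two classical estimates, both of which [11] also takes from the literature.

**Davydov's inequality** [6, §1.2.2]. Let $Y$ be $\mathcal F_A$-measurable and $V$ be $\mathcal F_U$-measurable, with $|A|\le\lceil p\rceil+1$ and $\operatorname{dist}(A,U)\ge\ell$. If $x,y\in[1,\infty]$ and $1/x+1/y\le1$, then
$$|\operatorname{Cov}(Y,V)|\le8\,\alpha_\ell^{1-1/x-1/y}\|Y\|_x\|V\|_y. \tag{2}$$
When the exponent is zero, this follows from Hölder's inequality if $\alpha_\ell>0$ and from independence if $\alpha_\ell=0$.

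**Regularity of Stein's solution** [1, Lemmas 5 and 6]. For $s>0$ and $h\in\mathcal H^s$, we have $\Theta h\in\mathcal H^s\cap\mathcal H^{s+1}$ and
$$|\Theta h|_s+|\Theta h|_{s+1}\le C_s|h|_s. \tag{3}$$

We also use $|f^{(j)}|_{s-j}=|f|_s$ for $0\le j<s$, and Taylor's formula
$$\Big|f(x+y)-\sum_{0\le j<s}\frac{y^j}{j!}f^{(j)}(x)\Big|\le|f|_s|y|^s. \tag{4}$$
In particular $f^{(j)}(x)=O(1+|x|^{s-j})$ for $f\in\mathcal H^s$, so all expectations below are finite.

## 2. Expanding $\mathbb E[Wf(W)]$

We do not keep track of the coefficients in our expansions. For a linear functional $\Lambda$ on $\mathcal H^\nu$, write $[\Lambda f]_\nu\le B$ if there are constants $c_j$, independent of $f$, such that
$$\Big|\Lambda f-\sum_{0\le j<\nu}c_j\,\mathbb Ef^{(j)}(S)\Big|\le B|f|_\nu\qquad\text{for all }f\in\mathcal H^\nu .$$
Such bounds obey the triangle inequality. Also, for $0\le j<\nu$,
$$[\Lambda f]_{\nu-j}\le B\quad\Longrightarrow\quad[\Lambda(f^{(j)})]_\nu\le B. \tag{5}$$

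Fix $q\in(1,p+2]$, and let $\tau$ be the integer with $2^\tau\le N^{1/d}<2^{\tau+1}$. Put
$$v_t=2^{td},\qquad a_0=1,\qquad a_t=\alpha_{2^t}^{1-q/r}\ \ (t\ge1),\qquad B_\nu(t)=\sum_{u=t}^\tau v_u^\nu a_u .$$
For $A\subset T$, let $T_u(A)=\{i\in T:\operatorname{dist}(i,A)\ge2^u\}$ if $u\le\tau$, and $T_u(A)=\varnothing$ if $u>\tau$. In both cases, if $m\ge 1$ and $|A|\le m$, then
$$|T\setminus T_u(A)|\le2^dm\,v_u. \tag{6}$$

**Definition.** Let $1\le m<q$ and $0\le t\le\tau$ be integers. A pair $(Y,U)$, consisting of a random variable and a subset of $T$, has *degree $m$ and level $t$*, with constant $L$, if:

- (i) $Y$ is $\mathcal F_A$-measurable for some $A$ with $|A|\le m$, and $\|Y\|_{r/m}\le L$;
- (ii) $|T\setminus U|\le Lv_t$;
- (iii) $|\mathbb E[YV]|\le La_t\|V\|_{r/(q-m)}$ for every $\mathcal F_U$-measurable $V\in L^{r/(q-m)}$.

Since $m<p+2$, we have $m\le\lceil p\rceil+1$, so (2) applies to $Y$.

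Condition (iii) is the key. By (2), it holds when $Y$ is centred and $A$ is far from $U$. Unlike that separation, it survives when $Y$ is multiplied by variables $X_i$ with $i\in U$. We therefore never need to remember how $Y$ was produced.

**Lemma 2.** *If $(Y,U)$ has degree $m$ and level $t$, and $\nu=q-m$, then*
$$\big[\mathbb E[Yf(S_U)]\big]_\nu\lesssim B_\nu(t),$$
*with an implied constant depending only on $p,d,L$.*

*Proof.* We use downward induction on $m$, for all $t$ and $L$ at once. Every pair constructed below has a constant bounded in terms of $p,d,L$. For the largest $m$ we have $\nu\le1$. The sums over $1\le j<\nu$ are then empty and no induction hypothesis is used.

*Step 1: one increment.* Let $(Y,U)$ be any pair of degree $m$ and level $t$, and let $U'\subset U$ satisfy $|U\setminus U'|\lesssim v_t$. We claim that
$$\big[\mathbb E[Y(f(S_{U'})-f(S_U))]\big]_\nu\lesssim\beta_t:=v_t^\nu a_t+\sum_{1\le j<\nu}v_t^jB_{\nu-j}(t). \tag{7}$$

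Put $\Delta=S_{U\setminus U'}$, so that $\|\Delta\|_r\lesssim v_t$. By (4),
$$f(S_{U'})-f(S_U)=\sum_{1\le j<\nu}\frac{(-\Delta)^j}{j!}f^{(j)}(S_U)+V_0,\qquad|V_0|\le|f|_\nu|\Delta|^\nu .$$
The remainder $V_0$ is $\mathcal F_U$-measurable, so (iii) gives $|\mathbb E[YV_0]|\lesssim v_t^\nu a_t|f|_\nu$.

Next, $\Delta^j$ is a sum of $O(v_t^j)$ monomials $\Pi=X_{i_1}\cdots X_{i_j}$ with all indices in $U$. Each pair $(Y\Pi,U)$ has degree $m+j$ and the same level $t$. Indeed, (i) follows from Hölder's inequality, (ii) is unchanged, and for $\mathcal F_U$-measurable $V$,
$$|\mathbb E[Y\Pi V]|\le La_t\|\Pi V\|_{r/\nu}\le La_t\|V\|_{r/(\nu-j)} .$$
The induction hypothesis and (5) give $\big[\mathbb E[Y\Pi f^{(j)}(S_U)]\big]_\nu\lesssim B_{\nu-j}(t)$. Summing over $\Pi$ and $j$ proves (7).

*Step 2: telescoping.* Let $A$ be as in (i), and put $\bar Y=Y-\mathbb EY$. Set $U_t=U$, and $U_u=U\cap T_u(A)$ for $u>t$. Since $U_{\tau+1}=\varnothing$ and $\mathbb E[\bar Yf(0)]=0$,
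$$\begin{aligned}\mathbb E[Yf(S_U)]={}&\mathbb EY\;\mathbb Ef(S)+\mathbb EY\;\mathbb E[f(S_U)-f(S_T)]\\&+\sum_{u=t}^\tau\mathbb E\big[\bar Y\big(f(S_{U_u})-f(S_{U_{u+1}})\big)\big].\end{aligned}\tag{8}$$
The first term already has the required form. Step 1 applies to all the others.

- Taking $V=1$ in (iii) gives $|\mathbb EY|\le La_t$. Hence $(\mathbb EY,T)$ has degree $m$ and level $t$. By (ii) and (7), the second term contributes $O(\beta_t)$.
- The pair $(\bar Y,U_u)$ has degree $m$ and level $u$. For $u=t$ this follows from (iii) and the bound on $\mathbb EY$. For $u>t$ it follows from (2) and (6). Also $|U_u\setminus U_{u+1}|\lesssim v_u$ by (6). So the $u$-th summand contributes $O(\beta_u)$.

It remains to add these bounds. For $j\ge1$, summing a geometric series gives
$$\sum_{u=t}^\tau v_u^jB_{\nu-j}(u)=\sum_{w=t}^\tau v_w^{\nu-j}a_w\sum_{u=t}^wv_u^j\le2B_\nu(t).$$
Thus $\sum_{u=t}^\tau\beta_u\lesssim B_\nu(t)$. ∎

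We now identify the coefficients. For $0<s\le p$ and $f\in\mathcal H^{s+1}$, put
$$R_sf=\mathbb E[Wf(W)]-\sum_{0\le j<s+1}\frac{\kappa_{j+1}}{j!}\,\mathbb Ef^{(j)}(W).$$

**Proposition 3.** *Assume (1). For $0<s\le p$ we have $|R_sf|\lesssim\varepsilon_s|f|_{s+1}$. If $s$ is an integer, then also $|\kappa_{s+2}|\lesssim\varepsilon_s$.*

*Proof.* Take $q=s+2$. By Hölder's inequality, each pair $(X_i,T)$ has degree $1$ and level $0$. Apply Lemma 2 to $x\mapsto f(x/\sigma)$, sum over $i$, and divide by $\sigma$. This gives constants $c_j$ such that
$$\Big|\mathbb E[Wf(W)]-\sum_{0\le j<s+1}c_j\,\mathbb Ef^{(j)}(W)\Big|\lesssim N\sigma^{-s-2}B_{s+1}(0)\,|f|_{s+1}. \tag{9}$$
Since $\alpha_\ell$ is nonincreasing, for $u\ge1$ and $\nu\ge1$ we have
$$v_u^\nu a_u\le2^{d\nu}\sum_{2^{u-1}<\ell\le2^u}\ell^{d\nu-1}\alpha_\ell^{1-q/r}. \tag{10}$$
By (1) and (10), the right side of (9) is $O(\varepsilon_s|f|_{s+1})$.

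If $f$ is a polynomial of degree less than $s+1$, then $|f|_{s+1}=0$, so the left side of (9) vanishes. So does $R_sf$, by the moment–cumulant recursion
$$\mathbb EW^{k+1}=\sum_{j=0}^k\binom kj\kappa_{j+1}\,\mathbb EW^{k-j}.$$
Taking $f=1,x,x^2,\dots$ in turn gives $c_j=\kappa_{j+1}/j!$, which proves the first claim. For integer $s$, the same recursion gives $R_s(x^{s+1})=\kappa_{s+2}$, which proves the second. ∎

## 3. Proof of Theorem 1(a)

Hölder's inequality gives $\varepsilon_s\le\varepsilon_0^{1-s/p}\varepsilon_p^{s/p}\lesssim\delta^s$. By Proposition 3 and (3),
$$|\kappa_{j+2}|\lesssim\delta^j\quad(1\le j<p),\qquad |R_s\Theta h|\lesssim\delta^s|h|_s\quad(s=p,p-1,\dots;\ s>0). \tag{11}$$
The rest of the proof of Theorem 1 uses the field only through (11).

We show that $|\mathbb Eh(W)-\mathcal E_sh|\lesssim\delta^s|h|_s$ for these values of $s$, by induction on $\lceil s\rceil$. Since $\kappa_1=0$ and $\kappa_2=1$, Stein's equation gives
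$$\mathbb Eh(W)=\mathcal Nh+\sum_{1\le j<s}\mathbb E(G_jh)(W)-R_s\Theta h .$$
By definition, $\mathcal E_sh=\mathcal Nh+\sum_{1\le j<s}\mathcal E_{s-j}G_jh$. Subtracting,
$$\mathbb Eh(W)-\mathcal E_sh=\sum_{1\le j<s}\big(\mathbb E(G_jh)(W)-\mathcal E_{s-j}G_jh\big)-R_s\Theta h .$$
The last term is bounded by (11), and the sum is empty when $s\le1$. By (3) and (11), $|G_jh|_{s-j}\lesssim\delta^j|h|_s$. The induction hypothesis therefore bounds each summand by $O(\delta^{s-j}\delta^j|h|_s)$. ∎

## 4. Proof of Theorem 1(b)

For $p=1$ we have $\mathcal E_1h=\mathcal Nh$, so (b) follows from (a) by Kantorovich–Rubinstein duality. Assume from now on that $p>1$.

We will apply (a) to a single test function. Its construction uses a version of the classical regularized distance [15, Chapter VI].

**Lemma 4.** *Let $s>0$, and let $\rho:\mathbb R\to[0,\infty)$ be $1$-Lipschitz. There is $g\in\mathcal H^s$ with $\rho^s\lesssim g\lesssim\rho^s$ and $|g|_s\lesssim1$. The constants depend only on $s$.*

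*Proof.* Fix a smooth $\psi$ with $\mathbf 1_{[-1/4,1/4]}\le\psi\le\mathbf 1_{[-1/2,1/2]}$, and set
$$g(x)=\int_{\{\rho>0\}}\rho(y)^{s-1}\,\psi\Big(\frac{x-y}{\rho(y)}\Big)\,dy .$$
Only points $y$ with $|x-y|\le\rho(y)/2$ contribute. They satisfy $\frac23\rho(x)\le\rho(y)\le2\rho(x)$ and $|x-y|\le\rho(x)$. Hence $g$ vanishes on $\{\rho=0\}$ and is smooth on $\{\rho>0\}$, where
$$|g^{(j)}|\le C_{s,j}\,\rho^{s-j}\qquad(j\ge0). \tag{12}$$
The factor $\psi$ equals $1$ when $|x-y|<\rho(x)/5$, so $g\gtrsim\rho^s$.

Put $l=\lceil s\rceil-1$ and $\eta=s-l\in(0,1]$. If $\rho(x_0)=0$, then $\rho(x)\le|x-x_0|$. So (12) shows, successively for $j=0,\dots,l$, that $g^{(j)}(x_0)$ exists and equals $0$.

Now let $x\ne x'$. If $|x-x'|<\rho(x)/2$, then $\rho>|x-x'|$ between $x$ and $x'$, so $|g^{(l+1)}|\lesssim|x-x'|^{\eta-1}$ there. Otherwise $\rho(x),\rho(x')\le3|x-x'|$, and we use $|g^{(l)}|\lesssim\rho^\eta$. In both cases $|g^{(l)}(x)-g^{(l)}(x')|\lesssim|x-x'|^\eta$. ∎

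**Lemma 5.** *Let $\Gamma\subset\mathbb R^2$ be nonempty and monotone, meaning that $(z-z')(w-w')\ge0$ for all $(z,w),(z',w')\in\Gamma$. There is $h\in\mathcal H^p$ with $|h|_p\lesssim1$ such that, for all $(z,w)\in\Gamma$,*
$$h(w)-h(z)\gtrsim|w-z|^p,\qquad|h'(z)|\lesssim|w-z|^{p-1}.$$
*The constants depend only on $p$.*

*Proof.* Writing $y^+=\max(y,0)$, define
$$\rho_+(x)=\sup_{(z',w')\in\Gamma}\min(x-z',\,w'-x)^+,\qquad\rho_-(x)=\sup_{(z',w')\in\Gamma}\min(z'-x,\,x-w')^+ .$$
For every $(z,w)\in\Gamma$,
$$\rho_+(x)\le(w-x)^+\ \text{ if }x\le z,\qquad\rho_-(x)\le(x-w)^+\ \text{ if }x\ge z. \tag{13}$$
Indeed, $(z',w')$ contributes to $\rho_+(x)$ only if $z'<x$. When $x\le z$, this forces $w'\le w$. The second bound is symmetric.

In particular, $\rho_\pm(z)\le|w-z|$. Each $\rho_\pm$ is thus a supremum of $1$-Lipschitz functions that is finite at one point, so it is $1$-Lipschitz. Let $g_\pm$ be the functions given by Lemma 4 with $s=p-1$, and let $h$ be a primitive of $g_+-g_-$. The bounds on $|h|_p$ and $|h'(z)|$ follow.

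If $z<w$, then $\rho_-=0$ on $[z,w]$ by (13). Hence
$$h(w)-h(z)=\int_z^wg_+\gtrsim\int_z^w\min(x-z,\,w-x)^{p-1}\,dx\gtrsim(w-z)^p .$$
If $w<z$, then $\rho_+=0$ on $[w,z]$, and likewise $h(w)-h(z)=\int_w^zg_-\gtrsim(z-w)^p$. ∎

*Proof of (b).* Let $H_k$ be the monic Hermite polynomials for $N(0,1)$. Gaussian integration by parts gives
$$\mathcal N[H_kf']=\mathcal N[H_{k+1}f],\qquad \mathcal N[H_{k+1}(f'-xf)]=-(k+1)\,\mathcal N[H_kf].$$
Applying the first identity $j+1$ times, and then the second with $f=\Theta h$, we get
$$\mathcal N[H_k\,G_jh]=\frac{\kappa_{j+2}}{(j+1)!\,(k+j+2)}\,\mathcal N[H_{k+j+2}\,h].$$
So each correction term of $\mathcal E_ph$ has the form
$$c\,\kappa_{j_1+2}\cdots\kappa_{j_k+2}\,\mathcal N[H_{J-1}h'],\qquad J=\sum_i(j_i+2),\quad 0<c\le1,$$
with $1\le\sum_ij_i<p$. Part (a) and Hölder's inequality now give
$$|\mathbb Eh(W)-\mathcal Nh|\lesssim(\delta+\delta^p)\,\|h'(Z)\|_{p/(p-1)}+\delta^p|h|_p\qquad(h\in\mathcal H^p). \tag{14}$$

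If $\delta>1$, take $h(x)=|x|^p$. Then $\|W\|_p\lesssim\delta$, and (b) follows.

If $\delta\le1$, realize $(Z,W)$ as the pair of quantile functions on $(0,1)$, and put $D=\|W-Z\|_p<\infty$. The range of this pair is a monotone set. Inserting the function from Lemma 5 into (14) yields
$$D^p\lesssim\mathbb E[h(W)-h(Z)]\lesssim\delta D^{p-1}+\delta^p .$$
Hence $\mathcal W_p(W,Z)\le D\lesssim\delta$. ∎

This completes the proof of Theorem 1.

## 5. The refinement for integer $p$

For integer $p$, one can expand to one order less beyond a chosen radius $b$.

**Theorem 6.** *Assume (1), and let $p$ and $b$ be positive integers. Then conclusions (a) and (b) of Theorem 1 hold, uniformly in $b$, with*
$$\delta^p=\sum_{j=1}^{p-1}\varepsilon_j^{p/j}+N^{-p/2}b^{d(p+1)}+N^{-(p-1)/2}\sum_{b<\ell\le N^{1/d}}\ell^{dp-1}\alpha_\ell^{1-(p+1)/r}.$$

*Proof.* It suffices to check (11). Since $\varepsilon_j\le\delta^j$ for $1\le j<p$, Proposition 3 and (3) give everything except the bound on $R_p\Theta h$.

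Use the notation of Section 2 with $q=p+1$. Choose $n$ with $2b\le2^n<4b$. Put $|f|_0=\sup|f|$, and let $\mathcal H^0$ denote the bounded functions.

*Claim.* Let $Y$ satisfy (i) with $1\le m\le p+1$, and put $\nu=p+1-m$. There are constants $c_j$ such that, for all $f\in\mathcal H^\nu\cap\mathcal H^{\nu+1}$,
$$\Big|\mathbb E[Yf(S)]-\sum_{j=0}^\nu c_j\,\mathbb Ef^{(j)}(S)\Big|\lesssim v_n^{\nu+1}|f|_{\nu+1}+B_\nu(n)|f|_\nu. \tag{15}$$
Here the implied constant may depend on $L$.

We argue by induction on $\nu$. With $U=T_n(A)$,
$$\mathbb E[Yf(S)]=\mathbb EY\,\mathbb Ef(S)+\mathbb E[\bar Yf(S_U)]-\mathbb E[\bar Y(f(S_U)-f(S))].$$
The second term vanishes if $n>\tau$. Otherwise it has an expansion with error $O(B_\nu(n)|f|_\nu)$. For $\nu=0$ this is (2). For $\nu\ge1$ it is Lemma 2, because $(\bar Y,U)$ has degree $m$ and level $n$.

In the third term, expand $f(S_U)$ about $S$ to order $\nu$. The remainder contributes $O(v_n^{\nu+1}|f|_{\nu+1})$, by (4), (6) and Hölder's inequality, since $m+\nu+1\le r$. For $1\le j\le\nu$, the $j$-th Taylor term consists of $O(v_n^j)$ terms $\mathbb E[\bar Y\Pi f^{(j)}(S)]$, where $\bar Y\Pi$ satisfies (i) with $m+j$ in place of $m$. Apply the induction hypothesis to these, and use $v_n^jB_{\nu-j}(n)\le B_\nu(n)$. This proves the claim.

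Now take $Y=X_i$ in (15), rescale, and sum over $i$ as in Proposition 3. By (1) and (10),
$$\Big|\mathbb E[Wf(W)]-\sum_{j=0}^pc_j\,\mathbb Ef^{(j)}(W)\Big|\lesssim\delta^p\,(|f|_p+|f|_{p+1}).$$
Testing on $1,\dots,x^{p-1}$ gives $c_j=\kappa_{j+1}/j!$ for $j<p$. Testing on $x^p$ gives $|c_p-\kappa_{p+1}/p!|\lesssim\delta^p$. Since $|\mathbb Ef^{(p)}(W)|\le|f|_p$, we conclude that $|R_pf|\lesssim\delta^p(|f|_p+|f|_{p+1})$. By (3), this completes the verification of (11). ∎

To compare with [11, Theorem 2.6], write
$$\Sigma_j(b)=\sum_{\ell=b+1}^{b+1+\lfloor N^{1/d}/2\rfloor}\ell^{d(j+1)-1}\alpha_\ell^{1-(j+2)/r}.$$
The sum of the same terms over $2b<\ell\le N^{1/d}$ is $O(\Sigma_j(b))$, as one sees by comparing the terms indexed by $\ell$ and $\lceil\ell/2\rceil$. Hence
$$\varepsilon_j\lesssim\mathcal R_j:=\min_{1\le k\le b}N^{-j/2}\big(k^{d(j+1)}+\Sigma_j(k)\big).$$
Put $M^{(ii)}=N^{-(p-1)/2}\Sigma_{p-1}(b)$. Theorem 6 with radius $2b$ gives
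$$\mathcal W_p(W,Z)^p\lesssim\sum_{j=1}^{p-1}\mathcal R_j^{p/j}+N^{-p/2}b^{d(p+1)}+M^{(ii)} .$$
This is the bound of [11, Theorem 2.6], with their additional error term $M^{(i)}$ removed.

Under their hypotheses, $\varepsilon_0$ is bounded, $b=o(N^{1/(4d)})$ and $M^{(ii)}\to0$. Interpolating as in Section 3 then gives, for $1\le j<p$,
$$\varepsilon_j^{p/j}\lesssim\varepsilon_{p-1}^{p/(p-1)}\lesssim N^{-p/2}b^{2dp}+M^{(ii)}.$$
So Theorem 6 also yields their remaining conclusion, $\mathcal W_p(W,Z)\lesssim N^{-1/2}b^{2d}+(M^{(ii)})^{1/p}\to0$.
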